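\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dbars}{\bar{\partial}^{*}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Compactness on intersections]{Compactness of the $\dbar$-Neumann operator on intersections: no transversality, and the sharp range of form levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}: 32W05, 35N15}
\keywords{$\dbar$--Neumann operator, compactness, non-transversal intersections, analytic discs in the boundary}

\begin{abstract}
Let $\Omega_1$ and $\Omega_2$ be bounded pseudoconvex domains in $\C^n$ whose $\dbar$--Neumann operators on $(0,n-1)$--forms are compact. We show that if one of the domains is smooth, the operator on $\Omega_1\cap\Omega_2$ is compact as well. Nothing is assumed about the other boundary, or about how the two boundaries meet. The form level cannot be lowered. For each $n\ge3$ we exhibit two smooth bounded pseudoconvex domains, meeting transversely, on which all the $\dbar$--Neumann operators are compact, while on their intersection compactness fails at every level $1\le q\le n-2$.
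\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a bounded pseudoconvex open set in $\C^n$, $n\ge2$. We do not require $G$ to be connected, since intersections of domains need not be. We write $\leb^2_{(0,q)}(G)$ for the Hilbert space of forms $u=\sum'_{|J|=q}u_J\,d\bar z_J$ with
\[
\|u\|^2=\sideset{}{'}\sum_{|J|=q}\int_G|u_J|^2\,dV<\infty\;,
\]
the sums being over increasing multi-indices. The operator $\dbar$ is given its maximal domain, and $\dbars$ is its Hilbert space adjoint. For $1\le q\le n$, put
\[
\D_q(G)=\dom(\dbar)\cap\dom(\dbars)\subset\leb^2_{(0,q)}(G)\;,\qquad Q(u)=\|\dbar u\|^2+\|\dbars u\|^2\;.
\]
By H\"ormander's theorem (\cite{Ho}), $\|u\|^2\le CQ(u)$ on $\D_q(G)$, where $C$ depends only on the diameter of $G$. So the self-adjoint operator $\dbar\dbars+\dbars\dbar$ associated with $Q$ has a bounded inverse, the $\dbar$--Neumann operator $N_q=N_q^G$. Our general reference is \cite{St}.

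Compactness of $N_q$ is equivalent to compactness of the embedding of $(\D_q(G),Q)$ into $\leb^2_{(0,q)}(G)$, and also to compactness of the two canonical solution operators $\dbars N_q$ and $\dbars N_{q+1}$. It passes from level $q$ to level $q+1$, and it always holds at level $n$, where one has a Dirichlet problem (see \cite{St}, Propositions 4.2 and 4.5; connectedness plays no role in these facts). On smooth domains, compactness yields Sobolev estimates (\cite{KN}). It follows from Catlin's Property $(P_q)$ and from McNeal's variant $(\widetilde P_q)$ (\cite{Ca,Mc}), and on convex domains it is equivalent to the absence of $q$--dimensional varieties from the boundary (\cite{FS}).

This paper concerns the following question, raised in \cite{Ay,AS} as a test of how well the obstructions to compactness are understood. If $N_q$ is compact on $\Omega_1$ and on $\Omega_2$, is it compact on $\Omega_1\cap\Omega_2$? The answer is yes when $b\Omega_1\cap b\Omega_2$ satisfies $(P_q)$ or $(\widetilde P_q)$ (\cite{Ay}, Theorem 4.1.2). Without a potential theoretic assumption, Ayy\"ur\"u and Straube (\cite{AS}) obtained a positive answer for $q=n-1$, provided that both boundaries are smooth and meet transversely. \c{C}elik and Zeytuncu (\cite{CZ}) treated certain non-transversal configurations, in which a smooth cutoff function separates $b\Omega_1\cap\Omega_2$ from $b\Omega_2\cap\Omega_1$. To our knowledge, general non-transversal intersections have remained open even in $\C^2$, and the levels $q\le n-2$ even for transversal intersections.

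We settle both points. Theorem \ref{main} removes from the result of \cite{AS} the transversality, the connectedness of the intersection, and all regularity of one of the two domains. Theorem \ref{example} shows that the answer is negative for $q\le n-2$, even under all the hypotheses of \cite{AS}. Thus \emph{for smooth bounded pseudoconvex domains in $\C^n$, compactness of $N_q$ is always inherited by intersections if and only if $q\ge n-1$.}

From \cite{AS} we take the idea of combining the Dirichlet problem at the top level with Hardy's inequality. The counterexample builds on the recent discovery by Wang, Yuan, and Zhang (\cite{WYZ}) of a smooth domain in $\C^3$ with compact $N_1$ and an analytic disc in the boundary. The underlying mechanism is theirs. We use a different, explicit domain, which works in every dimension $n\ge3$, and we prove its compactness directly.

\section{The $\dbar$--Neumann operator on $(0,n-1)$--forms on an intersection}

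The argument in \cite{AS} needs a partition of unity on $\Omega_1\cup\Omega_2$ whose gradient is dominated by the reciprocal of the distance to $b(\Omega_1\cup\Omega_2)$. When the domains overlap in arbitrarily thin slivers, there need not be one. We will see, however, that the troublesome part of the intersection lies over sets of small surface measure in $b\Omega_1$, and that compactness on $\Omega_1$ keeps forms on the intersection from concentrating over such sets.

\begin{theorem}\label{main}
Let $\Omega_1$ be a smooth bounded pseudoconvex domain in $\C^n$, $n\ge2$, and let $\Omega_2$ be any bounded pseudoconvex open set that meets $\Omega_1$. If $N_{n-1}^{\Omega_1}$ and $N_{n-1}^{\Omega_2}$ are compact, then $N_{n-1}^{\Omega_1\cap\Omega_2}$ is compact.
\end{theorem}

By induction, the same holds for finitely many domains, all but one of which are smooth.

We begin with some notation. Set $\Omega=\Omega_1\cap\Omega_2$ and $M=b\Omega_1$, and let $\sigma$ be surface measure on $M$. Fix a smooth defining function $\rho$ for $\Omega_1$ that equals the signed distance near $M$, and write $\rho_j=\partial\rho/\partial z_j$. In this section, the constants implicit in $\lesssim$ depend only on $\rho$ and on fixed cutoff functions. Hardy's inequality (\cite{Gr}, Theorem 1.4.4.4) says that
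\begin{equation}\label{hardy}
\|g/\rho\|\lesssim\|\nabla g\|\;,\qquad g\in W^1_0(\Omega_1)\;.
\end{equation}

We identify a $(0,n-1)$--form $u$ with the vector $(u_1,\dots,u_n)$ given by
\[
u=\sum_j(-1)^{j-1}u_j\,d\bar z_1\wedge\dots\wedge\widehat{d\bar z_j}\wedge\dots\wedge d\bar z_n\;.
\]
The coefficient of $\dbar u$ is then $\sum_j\partial u_j/\partial\bar z_j$. Up to sign, the formal adjoint of $\dbar$ applied to $u$ has the coefficients $\partial u_j/\partial z_i-\partial u_i/\partial z_j$, $i<j$. The normal part of $u$ with respect to $\rho$ has length
\[
|u_{\mathrm{norm}}|=\Big(\sum_{i<j}|\rho_iu_j-\rho_ju_i|^2\Big)^{1/2}\;.
\]
For a function $g$, let $Dg$ be the $(0,n-1)$--form $(\partial g/\partial z_1,\dots,\partial g/\partial z_n)$. If $g\in W^1_0(G)$, then $\|\nabla g\|=2\|Dg\|$, so that $DW_0^1(G)$ is closed. A form is $\dbar$--closed precisely when it is orthogonal to $DC_0^\infty(G)$. Hence we have the orthogonal decomposition
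\begin{equation}\label{hodge}
\leb^2_{(0,n-1)}(G)=\ker(\dbar)\oplus DW^1_0(G)\;.
\end{equation}
Note also that extension by zero maps $\dom(\dbars)$ on an open set into $\dom(\dbars)$ on any larger open set, and commutes with $\dbars$. This holds because restriction preserves $\dom(\dbar)$.

Next we record three estimates of a standard type, whose proofs are in the appendix (section \ref{app}). For a $C^2$ function $b$, a vector $X$, and a $(0,q)$--form $u$, put
\[
H_b(X)=\sum_{j,k}\frac{\partial^2b}{\partial z_j\partial\bar z_k}X_j\overline{X_k}\;,\qquad
H_b(u)=\sideset{}{'}\sum_{|K|=q-1}\sum_{j,k}\frac{\partial^2b}{\partial z_j\partial\bar z_k}u_{jK}\overline{u_{kK}}\;.
\]
First, if $G$ is any bounded pseudoconvex open set and $b\in C^2(G)$ is bounded and plurisubharmonic, then
\begin{equation}\label{basic}
\sum_j\Big\|\frac{\partial u}{\partial\bar z_j}\Big\|^2+\int_GH_b(u)\,dV\le C\,Q(u)\;,\qquad u\in\D_q(G)\;,
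\end{equation}
where $C$ depends only on a bound for $|b|$. Second, for $\delta>0$,
\begin{equation}\label{normal}
\int_{\Omega\cap\{-\rho<3\delta\}}|u_{\mathrm{norm}}|^2\,dV\lesssim\delta^2Q(u)\;,\qquad u\in\D_{n-1}(\Omega)\;.
\end{equation}
Third, let $f'\in\leb^2_{(0,n-1)}(\Omega)$ and $h\in\leb^2_{(0,n-2)}(\Omega)$, and assume that the form $f=f'+\rho^{-1}\dbar\rho\wedge h$ is $\dbar$--closed on $\Omega$. Then there is a form $\gamma$ on $\Omega$ with
\begin{equation}\label{DF}
\dbar\gamma=f\;,\qquad\|\gamma\|\lesssim\|f'\|+\|h\|\;.
\end{equation}

We call a sequence $(u^k)$ in $\D_{n-1}(\Omega)$ \emph{admissible} if $\dbar u^k=0$, $\|\dbars u^k\|\le1$, and $u^k\to0$ weakly in $\leb^2$. In particular, $\|u^k\|\lesssim1$. The proof of Theorem \ref{main} rests on two lemmas. The first allows us to work at one distance from $M$ at a time.

\begin{lemma}\label{shell}
Assume that for every admissible sequence $(u^k)$ and every sequence of positive numbers $t_k$,
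\begin{equation}\label{goal}
\int_{\Omega\cap\{t_k\le-\rho\le2t_k\}}|u^k|^2\,dV\to0\;.
\end{equation}
Then $N^\Omega_{n-1}$ is compact.
\end{lemma}

The second lemma excludes concentration over small subsets of $M$.

\begin{lemma}\label{small}
Assume that $N_{n-1}^{\Omega_1}$ is compact. Let $(u^k)$ be admissible, let $\delta_k\to0$, and let $Z_k\subset\Omega\cap\{-\rho<\delta_k\}$ be measurable. If the sets $A_k=\{\xi\in M:\dist(\xi,Z_k)<2\delta_k\}$ satisfy $\sigma(A_k)\to0$, then $\int_{Z_k}|u^k|^2\,dV\to0$.
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u^k)$ be admissible and $t_k>0$. We must verify \eqref{goal}. Extend $u^k$ by zero, and use \eqref{hodge} on $\Omega_j$ to write
\[
u^k=v^{j,k}+Df_{j,k}\;,\qquad\dbar v^{j,k}=0\text{ on }\Omega_j\;,\quad f_{j,k}\in W^1_0(\Omega_j)\;,\quad j=1,2\;.
\]
Since $Df_{j,k}$ is orthogonal to the range of $\dbar$, it lies in $\ker(\dbars)$. So $v^{j,k}\in\D_{n-1}(\Omega_j)$, $Q(v^{j,k})\le1$, and $v^{j,k}\to0$ weakly. Compactness on $\Omega_j$ gives $\|v^{j,k}\|\to0$. The functions $f_{j,k}$ tend to zero weakly in $W^1_0(\Omega_j)$, hence in $\leb^2$--norm. We extend them by zero as well. Then
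\begin{equation}\label{gk}
g_k:=f_{1,k}-f_{2,k}\quad\text{satisfies}\quad\|\nabla g_k\|_{\leb^2(\C^n)}=2\|Dg_k\|_{\leb^2(\C^n)}\to0\;.
\end{equation}

Let $0\le\eta\le1$, and assume either that $\eta\in C_0^\infty(\Omega_1)$ and $j=2$, or that $\eta\in C^\infty_0(\Omega_2)$ and $j=1$. Then $\eta f_{j,k}\in W^1_0(\Omega)$, so $(u^k,D(\eta f_{j,k}))=0$. Expanding this identity gives
\begin{equation}\label{test}
\int_\Omega\eta|u^k|^2\le\|u^k\|\,\|v^{j,k}\|+\int_\Omega|u^k|\,|f_{j,k}|\,|\nabla\eta|\;.
\end{equation}
Taking $\eta$ independent of $k$, we find that
\begin{equation}\label{local}
u^k\to0\ \text{ in $\leb^2$ on every compact subset of }\Omega_1\cup\Omega_2\;.
\end{equation}
This proves \eqref{goal} along subsequences on which $t_k$ is bounded below, so we may assume that $t_k\to0$. It also proves \eqref{goal} if the compact set
\[
E=M\setminus\Omega_2=\overline{\Omega}_1\setminus(\Omega_1\cup\Omega_2)
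\]
is empty, so we assume that $E\ne\emptyset$.

Fix $L\ge1$, put $\delta_k=e^{2L}t_k$, and define, for large $k$,
\begin{align*}
\Gamma_k&=\big\{\xi\in M:\sigma(E\cap B(\xi,\delta_k))\ge\tfrac12\sigma(M\cap B(\xi,\delta_k))\big\}\;,\\
Z_k&=\big\{p\in\Omega:-\rho(p)<\delta_k\,,\ \dist(p,\Gamma_k)\ge2\delta_k\big\}\;.
\end{align*}
(The distance to the empty set is $+\infty$.) We claim that
\begin{equation}\label{bad}
\int_{Z_k}|u^k|^2\to0\;.
\end{equation}
By \eqref{local} and a diagonal argument, there are $\varepsilon_k\to0$ such that the integral of $|u^k|^2$ over $\{\dist(\cdot,E)\ge\varepsilon_k\}$ tends to zero. It remains to consider $Z_k\cap\{\dist(\cdot,E)<\varepsilon_k\}$. A point of $M$ at distance less than $2\delta_k$ from this set is not in $\Gamma_k$, and so belongs to
\[
(E\setminus\Gamma_k)\cup\{\xi\in M:0<\dist(\xi,E)<\varepsilon_k+2\delta_k\}\;.
\]
The measure of the first set tends to zero by the Lebesgue density theorem. The measure of the second tends to zero by dominated convergence. Lemma \ref{small} now gives \eqref{bad}.

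Near $\Gamma_k$ we have a Poincar\'e inequality for $g_k$. Indeed, $f_{1,k}$ and $f_{2,k}$ are $W^1$--limits of smooth functions that vanish on $E$, so the trace of $g_k$ on $M$ vanishes almost everywhere on $E$. Let $\xi\in\Gamma_k$, and let $m$ be the mean of $g_k$ over $B=B(\xi,4\delta_k)$. The rescaled trace and Poincar\'e inequalities give
\[
|m|^2\delta_k^{2n-1}\lesssim\int_{E\cap B(\xi,\delta_k)}|g_k-m|^2\,d\sigma\lesssim\delta_k\int_B|\nabla g_k|^2\;,
\]
and therefore $\int_B|g_k|^2\lesssim\delta_k^2\int_B|\nabla g_k|^2$. Let $\xi$ run through a maximal $\delta_k$--separated subset of $\Gamma_k$. The corresponding balls have bounded overlap and cover $U_k=\{\dist(\cdot,\Gamma_k)<3\delta_k\}$. Thus
\begin{equation}\label{poincare}
\|g_k\|_{\leb^2(U_k)}\lesssim\delta_k\|\nabla g_k\|_{\leb^2(\C^n)}\;.
\end{equation}

Choose $\varphi_k\in C_0^\infty(U_k)$ with $0\le\varphi_k\le1$, $|\nabla\varphi_k|\lesssim1/\delta_k$, and $\varphi_k=1$ where $\dist(\cdot,\Gamma_k)<2\delta_k$. Fix $\tau\in C_0^\infty(-2,2)$ with $0\le\tau\le1$ and $\tau=1$ on $[-1,1]$, and set
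\[
\eta_k=\varphi_k\cdot\tau\big(L^{-1}\log(-\rho/t_k)\big)\in C_0^\infty(\Omega_1)\;.
\]
On $\supp\eta_k$ we have $e^{-4L}\delta_k<-\rho<\delta_k$. It follows that, on $\Omega$,
\[
|\rho|\,|\nabla\eta_k|\lesssim L^{-1}+\mathbf 1_{Z_k}\;.
\]
Since $f_{2,k}=f_{1,k}-g_k$, it also follows from \eqref{hardy} and \eqref{poincare} that
\[
\|f_{2,k}/\rho\|_{\leb^2(\supp\eta_k)}\lesssim1+e^{4L}\|\nabla g_k\|\;.
\]
Inserting these two bounds into \eqref{test}, with $j=2$, yields
\[
\int_\Omega\eta_k|u^k|^2\lesssim\|v^{2,k}\|+\big(L^{-1}+\|u^k\|_{\leb^2(Z_k)}\big)\big(1+e^{4L}\|\nabla g_k\|\big)\;.
\]
At the points of $\Omega\cap\{t_k\le-\rho\le2t_k\}$ outside $Z_k$, we have $\eta_k=1$. In view of \eqref{gk} and \eqref{bad}, the upper limit of the integrals in \eqref{goal} is therefore $\lesssim1/L$. As $L$ is arbitrary, \eqref{goal} holds, and Lemma \ref{shell} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shell}]
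Since $\dbars N_n$ is compact, it suffices to show that $T=\dbars N^\Omega_{n-1}$ is compact. Let $P$ denote the orthogonal projection onto $\ker(\dbar)$, at any form level. Then $T=TP$, and $T\alpha$ is the solution of $\dbar\beta=P\alpha$ of least norm. From $T\dbar\gamma=\gamma-P\gamma$ we see that $T^*$ takes values in $\ker(\dbar)\cap\dom(\dbars)$, with $\|\dbars T^*\beta\|\le\|\beta\|$. So $T^*$ maps weakly null sequences in the unit ball to admissible sequences.

We use a quadratic partition of unity, as in the IMS localization of spectral theory. Fix a real $\chi\in C_0^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(s+j)^2=1$. For $L\ge1$, put
\[
\chi_j=\chi\big(L^{-1}\log(-\rho)+j\big)\;,\qquad\Sigma_j=\Omega\cap\{e^{-L(j+1)}<-\rho<e^{-L(j-1)}\}\;.
\]
On $\Omega$, $\chi_j$ vanishes outside $\Sigma_j$. No point lies in more than two of the $\Sigma_j$, and $\Sigma_j$ is empty when $j$ is sufficiently negative. Each $\Sigma_j$ is covered by a number of shells $\{t\le-\rho\le2t\}$ that depends only on $L$. The hypothesis thus implies that
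\begin{equation}\label{weaknull}
\|\chi_{j_k}T^*\beta^k\|\to0\quad\text{for any integers $j_k$, whenever $\beta^k\to0$ weakly.}
\end{equation}
In particular, each operator $\chi_jT^*$ is compact. Moreover, $\|\chi_jT^*\|\to0$ as $j\to\infty$. Otherwise there would be $j_k\to\infty$ and a weakly convergent sequence $\beta^k\to\beta$ with $\|\chi_{j_k}T^*\beta^k\|$ bounded below. This contradicts \eqref{weaknull} for $\beta^k-\beta$, because $\|\chi_{j_k}T^*\beta\|\to0$. Passing to adjoints, we conclude that the operator
\[
K\alpha=\big(T(\chi_j\alpha)\big)_j\;,\qquad K:\leb^2_{(0,n-1)}(\Omega)\to\ell^2\big(\leb^2_{(0,n-2)}(\Omega)\big)\;,
\]
is compact: its components are compact, and its part with $j>J$ has norm at most $\sqrt2\sup_{j>J}\|\chi_jT^*\|$.

Now let $\alpha$ be $\dbar$--closed. By \eqref{hodge}, $P(\chi_j\alpha)=\chi_j\alpha-Dg_j$ with $g_j\in W^1_0(\Omega)\subset W^1_0(\Omega_1)$. Integration by parts gives
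\[
\|Dg_j\|^2=(\chi_j\alpha,Dg_j)=-\int_\Omega\sum_i\frac{\partial\chi_j}{\partial\bar z_i}\,\alpha_i\,\overline{g_j}\lesssim L^{-1}\|\alpha\|_{\leb^2(\Sigma_j)}\|g_j/\rho\|\;.
\]
By \eqref{hardy}, $\|Dg_j\|\lesssim L^{-1}\|\alpha\|_{\leb^2(\Sigma_j)}$. Put $\beta_j=T(\chi_j\alpha)$ and $\beta=\sum_j\chi_j\beta_j$. The sum is locally finite, $\|\beta\|\le\|K\alpha\|$, and
\[
\alpha-\dbar\beta=\sum_j\chi_jDg_j-\frac{\dbar\rho}{\rho}\wedge\frac1L\sum_j\chi'\big(L^{-1}\log(-\rho)+j\big)\beta_j\;.
\]
This form is $\dbar$--closed, so \eqref{DF} applies, with $\|f'\|\lesssim L^{-1}\|\alpha\|$ and $\|h\|\lesssim\|K\alpha\|$. We obtain $\alpha=\dbar(\beta+\gamma)$, and by minimality
\[
\|T\alpha\|\le\|\beta+\gamma\|\lesssim\|K\alpha\|+L^{-1}\|\alpha\|\;.
\]
The constant is independent of $L$, and $K$ is compact for each $L$. Hence $T$ maps weakly null sequences in $\ker(\dbar)$ to null sequences. Since $T=TP$, it is compact.
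\end{proof}

For Lemma \ref{small} we move the compactness hypothesis from $\Omega_1$ to its boundary. Transfers of this kind are familiar from the study of $\dbar_b$ (compare \cite{Ko,RS}), and the version needed here has a short proof. The vector fields $Y_{ij}=\rho_i\,\partial/\partial z_j-\rho_j\,\partial/\partial z_i$ are tangent to $M$.

\begin{lemma}\label{boundary}
Assume that $N_{n-1}^{\Omega_1}$ is compact. Let $f_k\in C^\infty(M)$ be real valued, with $f_k$ and all $Y_{ij}f_k$ bounded in $\leb^2(M)$. Then $(f_k)$ has a subsequence that converges in $\leb^2(M)$.
\end{lemma}

\begin{proof}
Let $\Lambda=(1-\Delta_M)^{-1/4}$, where $\Delta_M\le0$ is the Laplace--Beltrami operator. It is a pseudodifferential operator of order $-1/2$, it preserves real functions, and it maps $\leb^2(M)$ isomorphically onto $W^{1/2}(M)$. The commutators $[Y_{ij},\Lambda]$ also have order $-1/2$. So $h_k=\Lambda f_k$ and the $Y_{ij}h_k$ are bounded in $W^{1/2}(M)$.

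Let $g_k$ be the harmonic extension of $h_k$ to $\Omega_1$. Let $r^k$ be the $(0,n-1)$--form whose components are the harmonic extensions of
\[
r^k_j=\Big(\sum_i|\rho_i|^2\Big)^{-1}\sum_i\overline{\rho_i}\;Y_{ij}h_k\;.
\]
These are smooth on $\overline\Omega_1$, and $(r^k)$ is bounded in $W^1(\Omega_1)$. On $M$, the vector $v^k=Dg_k-r^k$ is a multiple of $(\rho_1,\dots,\rho_n)$. Its normal part thus vanishes there, so $v^k\in\D_{n-1}(\Omega_1)$. Both $\dbar$ and its formal adjoint annihilate $Dg_k$, the former because $g_k$ is harmonic. Hence $Q(v^k)\lesssim\|r^k\|^2_{W^1}$ is bounded.

By the hypothesis and Rellich's lemma, we may pass to a subsequence along which $v^k$ and $r^k$ converge in $\leb^2(\Omega_1)$ and $h_k$ converges in $\leb^2(M)$. Then $Dg_k$ converges in $\leb^2(\Omega_1)$. Because the $g_k$ are real, their full gradients converge. Together with the convergence of the boundary values in $\leb^2(M)$, this shows that $g_k$ converges in $W^1(\Omega_1)$. So $h_k$ converges in $W^{1/2}(M)$, and $f_k$ converges in $\leb^2(M)$.
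\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
We drop the index $k$ for the moment, and assume $\delta$ small. Fix $\omega\in C_0^\infty(B(0,3))$ with $0\le\omega\le1$ and $\omega=1$ on $B(0,2)$. Define a smooth function on $\C^n$ by
\[
F(\xi)=\delta^{1-2n}\int_\Omega\phi_\xi\,|u|^2\,dV\;,\qquad\phi_\xi(p)=\omega\Big(\frac{p-\xi}{\delta}\Big)^2\;.
\]
For every $p$ we have $\sigma(M\cap B(p,3\delta))\lesssim\delta^{2n-1}$. For $p\in Z$, the set $M\cap B(p,2\delta)$ lies in $A$ and has measure $\gtrsim\delta^{2n-1}$. Fubini's theorem therefore gives
\begin{equation}\label{mass}
\int_MF\,d\sigma\lesssim1\;,\qquad\int_Z|u|^2\,dV\lesssim\int_AF\,d\sigma\;.
\end{equation}

We now estimate the complex tangential derivatives of $F$. Put $e=|\dbars u|+\sum_l|\partial u/\partial\bar z_l|$, so that $\|e\|\lesssim1$ by \eqref{basic}. Let $h$ be a function with $h$ and $\dbar h$ in $\leb^2(\Omega)$, and let $i\ne j$. Pair $\dbars u$ with $h\,d\bar z_K$, where $K$ consists of all indices other than $i$ and $j$. By the definition of the adjoint,
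\[
\Big|\int_\Omega\Big(u_j\,\overline{\partial h/\partial\bar z_i}-u_i\,\overline{\partial h/\partial\bar z_j}\Big)\Big|\le\int_\Omega|\dbars u|\,|h|\;.
\]
No regularity of $b\Omega$ is involved here. By \eqref{basic} we may take $h=\phi_\xi u_j$, which gives
\begin{equation}\label{parts}
\Big|\int_\Omega\Big(\frac{\partial\phi_\xi}{\partial z_i}|u_j|^2-\frac{\partial\phi_\xi}{\partial z_j}\,u_i\overline{u_j}\Big)\Big|\lesssim\int_\Omega\phi_\xi|u|\,e\;.
\end{equation}
For $i=j$ this is trivially true.

Fix $\xi\in M$ and indices $a,c$. Let $X=\sum X_i\,\partial/\partial z_i$ be the constant vector field that equals $Y_{ac}$ at $\xi$. On $\Omega\cap B(\xi,3\delta)$,
\[
\Big|\sum_iX_iu_i\Big|=|\rho_a(\xi)u_c-\rho_c(\xi)u_a|\lesssim|u_{\mathrm{norm}}|+\delta|u|\;.
\]
Multiply the integral on the left of \eqref{parts} by $X_i$, and sum over $i$ and $j$. Since $|\nabla\phi_\xi|\lesssim\delta^{-1}\phi_\xi^{1/2}$, we get
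\[
\Big|\int_\Omega(X\phi_\xi)|u|^2\Big|\lesssim\int_\Omega\phi_\xi^{1/2}|u|\,\big(e+|u|+\delta^{-1}|u_{\mathrm{norm}}|\big)\;.
\]
The left side equals $\delta^{2n-1}|Y_{ac}F(\xi)|$. By the Cauchy--Schwarz inequality,
\[
|Y_{ac}F(\xi)|^2\lesssim F(\xi)\,\delta^{1-2n}\int_{\Omega\cap B(\xi,3\delta)}\big(e^2+|u|^2+\delta^{-2}|u_{\mathrm{norm}}|^2\big)\;.
\]
Divide by $1+F(\xi)$, integrate over $M$, and use \eqref{normal}. The result is
\[
\int_M\big|Y_{ac}\sqrt{1+F}\,\big|^2\,d\sigma\lesssim\int_{\Omega\cap\{-\rho<3\delta\}}\big(e^2+|u|^2+\delta^{-2}|u_{\mathrm{norm}}|^2\big)\lesssim1\;.
\]

Restore the index $k$. By this estimate, \eqref{mass}, and Lemma \ref{boundary}, the functions $\sqrt{1+F_k}$ form a relatively compact subset of $\leb^2(M)$. So the $F_k$ are uniformly integrable on $M$, and $\int_{A_k}F_k\,d\sigma\to0$. The lemma follows from \eqref{mass}.
\end{proof}

\emph{Remark}: Apart from the pseudoconvexity of $\Omega$, the only information about $\Omega_2$ that entered the proof is that $\|v^{2,k}\|\to0$. This is why $\Omega_2$ may be arbitrary. The smoothness of $\Omega_1$, on the other hand, was used throughout, most seriously in Lemmas \ref{small} and \ref{boundary}. We do not know whether Theorem \ref{main} remains true when neither boundary is assumed to have any regularity.

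\section{The $\dbar$--Neumann operators at the lower form levels}

The decomposition \eqref{hodge} is special to $(0,n-1)$--forms. The next theorem shows that the resulting restriction on the form level is not a defect of the method.

\begin{theorem}\label{example}
Let $n\ge3$. There are smooth bounded pseudoconvex domains $\Omega_1$ and $\Omega_2$ in $\C^n$, with (real) transversal boundaries and connected intersection, such that $N_q^{\Omega_1}$ and $N_q^{\Omega_2}$ are compact for all $1\le q\le n$, but $N_q^{\Omega_1\cap\Omega_2}$ is not compact for any $1\le q\le n-2$.
\end{theorem}

\begin{proof}
We use coordinates $(z,w,\zeta)\in\C^{n-2}\times\C\times\C$. Fix a smooth convex function $\theta$ on $\mathbb R$ with $\theta=0$ on $(-\infty,1]$ and $\theta>0$ on $(1,\infty)$. Put
\[
r(z,w)=|w+1|^2-1+\theta(|z|^2)\;,\qquad U=\{r<0\}\subset\C^{n-1}\;.
\]
The domain $U$ is smooth, bounded, and convex, and $r\ge-1$. Define
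\[
\Phi=e^{|z|^2}\sqrt{2-\log(-r)}\ \text{ on }U\;,\qquad\Omega_1=\big\{(z,w,\zeta)\in U\times\C:|\zeta|^2<e^{-\Phi(z,w)}\big\}\;.
\]
Let $\Omega_2$ be the image of $\Omega_1$ under the interchange of $w$ and $\zeta$, and let $\Omega=\Omega_1\cap\Omega_2$.

We first check that $\Omega_1$ is smooth. For $|\zeta|<1$, put
\[
\kappa(z,\zeta)=\exp\big(2-e^{-2|z|^2}(\log|\zeta|^2)^2\big)\;,\qquad\kappa(z,0)=0\;.
\]
As $\zeta\to0$, $\kappa$ and all its derivatives decay faster than any power of $|\zeta|$, locally uniformly in $z$. So $\kappa$ is smooth. It depends only on $|z|$ and $|\zeta|$, and for $\zeta\ne0$ its derivatives with respect to $|z|^2$ and $|\zeta|^2$ are positive. Solving the inequality that defines $\Omega_1$ for $r$ shows that
\[
\Omega_1=\{|\zeta|<1\,,\ \varrho_1<0\}\;,\qquad\varrho_1=r(z,w)+\kappa(z,\zeta)\;.
\]
On $\overline\Omega_1$ we have $|\zeta|\le e^{-1/\sqrt2}<1/2$. At boundary points with $\zeta\ne0$, $\partial\varrho_1/\partial\zeta\ne0$. At those with $\zeta=0$, $d\varrho_1=dr\ne0$. So $\varrho_1$ is a smooth defining function for $\Omega_1$. Likewise, $\varrho_2=r(z,\zeta)+\kappa(z,w)$ is one for $\Omega_2$.

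To see that $\Omega_1$ is pseudoconvex, let $\ell(s)=2-\log(-s)$ for $-1\le s<0$. Then
\[
(\log\ell)'=\frac1{|s|\ell}\ge\frac12\;,\qquad(\log\ell)''=\frac{\ell-1}{s^2\ell^2}>0\;.
\]
As $\log\Phi=|z|^2+\frac12\log\ell(r)$, we get $H_\Phi(X')\ge\Phi H_{\log\Phi}(X')\ge\frac14\Phi|X'|^2$ for $X'\in\C^{n-1}$. For the function $b=|\zeta|^2e^\Phi$ on $U\times\C$ and $X=(X',X_n)$, this gives
\begin{equation}\label{hessian}
H_b(X)=e^\Phi|X_n+\zeta\,X'\Phi|^2+b\,H_\Phi(X')\ge\tfrac14\,b\,\Phi\,|X'|^2\;.
\end{equation}
So $b$ is plurisubharmonic, and strictly so where $\zeta\ne0$. Hence $\Omega_1=\{b<1\}$ is pseudoconvex, and it is strictly pseudoconvex at all boundary points outside $bU\times\{0\}$.

Next we show that $N_1^{\Omega_1}$ is compact. Compactness at all levels, on both domains, then follows. For $m\ge1$, let $W_m=\Omega_1\cap\{\Phi>m\}$. The closure of $\Omega_1\setminus W_m$ does not meet $bU\times\{0\}$. By interior ellipticity and the subelliptic $1/2$--estimate at strictly pseudoconvex points, restriction from $\D_1(\Omega_1)$ to $\leb^2_{(0,1)}(\Omega_1\setminus W_m)$ is compact. It is therefore enough to prove that
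\begin{equation}\label{tail}
\int_{W_m}|u|^2\lesssim m^{-1}Q(u)\;,\qquad u\in\D_1(\Omega_1)\;,
\end{equation}
with a constant independent of $m$.

Write $u=u'+u_n\,d\bar\zeta$, where $u'$ does not involve $d\bar\zeta$. The function $(|\zeta|^2+e^{-m})^{1/2}$ is plurisubharmonic and bounded by $1$ on $\Omega_1$. On $W_m$ we have $|\zeta|^2<e^{-m}$, so that its Laplacian in $\zeta$ is $\gtrsim e^{m/2}$ there. By \eqref{basic},
\[
\int_{W_m}|u_n|^2\lesssim e^{-m/2}Q(u)\;.
\]
For $u'$ we use the one-variable inequality
\begin{equation}\label{disc}
\int_{|\zeta|<R}|f|^2\lesssim\int_{|\zeta|<R}\Big(\frac{|\zeta|^2}{R^2}|f|^2+R^2\Big|\frac{\partial f}{\partial\bar\zeta}\Big|^2\Big)\;.
\end{equation}
For $R=1$ this follows from $\|\chi f\|\lesssim\|\partial(\chi f)/\partial\bar\zeta\|$, where $\chi$ is compactly supported in the unit disc and equals $1$ for $|\zeta|\le1/2$. The general case follows by scaling. Apply \eqref{disc} to the coefficients of $u'$ on the fibers of $W_m$, where $R^2=e^{-\Phi}$ and $|\zeta|^2/R^2=b$. With \eqref{hessian} and \eqref{basic}, we obtain
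\[
\int_{W_m}|u'|^2\lesssim\frac1m\int_{\Omega_1}H_b(u)+e^{-m}\Big\|\frac{\partial u}{\partial\bar\zeta}\Big\|^2\lesssim\frac1m\,Q(u)\;.
\]
This proves \eqref{tail}.

We turn to the geometry of the intersection. Let $\Pi$ be the open left half plane, and let $V=\{s\in\C:|s+2|<1\}$. For $|z|\le1$ we have $\varrho_1=2\re w+|w|^2+O(|\zeta|^2)$, and symmetrically for $\varrho_2$. So for some $R_0$ and all small $\delta>0$,
\begin{equation}\label{product}
\{|z|<1\}\times\delta V\times\delta V\;\subset\;\Omega\;\subset\;\{|z|<R_0\}\times\Pi\times\Pi\;.
\end{equation}
Moreover, $\kappa(0,\zeta)=k(|\zeta|)$ with $k(s)=\exp(2-4\log^2s)$. On $(0,1/2)$, $k$ is increasing and
\[
k''(s)=8s^{-2}k(s)\,(8\log^2s+\log s-1)>0\;.
\]
Hence $\varrho_1$ and $\varrho_2$ are convex on the bidisc $\mathcal B=\{z=0,\ |w|<1/2,\ |\zeta|<1/2\}$, and the slice $\Omega\cap\{z=0\}$ is a nonempty convex subset of $\mathcal B$. Both defining functions are nondecreasing in $|z|$, so every point of $\Omega$ is joined to this slice by a segment in $\Omega$. Thus $\Omega$ is connected.

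Suppose that transversality fails at $p=(z,w,\zeta)\in b\Omega_1\cap b\Omega_2$, so that $d\varrho_1=c\,d\varrho_2$ at $p$ for a real $c$. Comparing $\bar w$--derivatives gives $w+1=c\lambda w$ for some $\lambda\ge0$. So $w$ is real and nonzero. Since $\re w\le0$ and $|w|<1/2$, it follows that $c<0$. If $z\ne0$, the radial derivative in $z$ is nonnegative for $\varrho_1$ and positive for $\varrho_2$ (as $w\ne0$), which is incompatible with $c<0$. So $p\in\mathcal B$. The convex function $\varrho_1-c\varrho_2$ on $\mathcal B$ vanishes at $p$ together with its gradient, hence is nonnegative. But it is negative on $\Omega\cap\{z=0\}$. This contradiction shows that the boundaries are transversal.

Finally, let $1\le q\le n-2$. Noncompactness on $\Omega$ follows from \eqref{product} by the usual scaling argument (compare \cite{FS}). Choose $\chi_0\in C_0^\infty(\{|z|<1\})$ and $\chi_1\in C_0^\infty(V)$, both real with integral one, and with $\chi_1$ radial about $-2$. Put
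\begin{align*}
\alpha_\delta&=\delta^2(w-\delta)^{-2}(\zeta-\delta)^{-2}\,d\bar z_1\wedge\dots\wedge d\bar z_q\;,\\
v_\delta&=\delta^{-2}\chi_0(z)\chi_1(w/\delta)\chi_1(\zeta/\delta)\,d\bar z_1\wedge\dots\wedge d\bar z_q\;.
\end{align*}
The forms $\alpha_\delta$ are $\dbar$--closed on $\Omega$. They are bounded in $\leb^2$, because $\int_\Pi\delta^2|w-\delta|^{-4}$ is finite and independent of $\delta$. As $\delta\to0$ they tend to zero locally uniformly, hence weakly. The forms $v_\delta$ have compact support in $\Omega$, and $\|\dbars v_\delta\|$ is independent of $\delta$, since $\dbars v_\delta$ involves only derivatives in $z$. By the mean value property, $(\alpha_\delta,v_\delta)=3^{-4}$. If $N_q^\Omega$ were compact, we would have
\[
3^{-4}=(\dbar\dbars N_q^\Omega\alpha_\delta,v_\delta)=(\dbars N^\Omega_q\alpha_\delta,\dbars v_\delta)\to0\;,
\]
which is absurd.
\end{proof}

\emph{Remark}: Both boundaries contain the ball $\{|z|<1,\ w=\zeta=0\}$. As in \cite{WYZ}, this ball does not obstruct compactness on $\Omega_1$. At depth $\delta$ below it, the $\zeta$--discs in $\Omega_1$ have radius much larger than $\delta$. By \eqref{disc}, a form cannot concentrate near the centers of these discs, and so it feels the large Hessian in \eqref{hessian}. The boundary of $\Omega_2$ passes through the centers, and on the intersection such concentration becomes possible.

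\section{Appendix}\label{app}

Here we derive \eqref{basic}, \eqref{normal}, and \eqref{DF} from their classical counterparts.

When $G$ is smooth and $b\in C^2(\overline G)$, \eqref{basic} is the standard consequence of the twisted Morrey--Kohn--H\"ormander formula: each of $\sum_j\|\partial u/\partial\bar z_j\|^2$ and $\int e^{b-\sup b}H_b(u)$ is at most $Q(u)$ (\cite{St}, chapter 2). The general case follows by exhaustion, as in the same reference. Let $G_\nu\Subset G$ be smooth pseudoconvex open sets that increase to $G$, and let $P_\nu$ be the projection onto $\ker(\dbar)$ on $G_\nu$. Given $u\in\D_q(G)$, put $\beta=\dbars u$. On $G_\nu$, the range of $\dbar$ is $\ker(\dbar)$ and the range of $\dbars$ is $\ker(\dbar)^\perp$. So there is $u^\nu\in\D_q(G_\nu)$ with
\[
\dbar u^\nu=\dbar u\;,\qquad\dbars u^\nu=\beta-P_\nu\beta\qquad\text{on }G_\nu\;.
\]
Then $Q(u^\nu)\le Q(u)$, and the $u^\nu$ are bounded in $\leb^2$. Extend $u^\nu$ and $P_\nu\beta$ by zero, and pass to a subsequence along which they converge weakly, to $\tilde u$ and $\tilde\beta$. The form $\tilde\beta$ is $\dbar$--closed on $G$, so $\|P_\nu\beta\|^2=(\beta,P_\nu\beta)\to(\beta,\tilde\beta)=0$. Since the graph of $\dbars$ is weakly closed, $\tilde u\in\dom(\dbars)$ and $\dbars\tilde u=\beta$. Also $\dbar\tilde u=\dbar u$. Hence $Q(\tilde u-u)=0$, and $\tilde u=u$. Now \eqref{basic} follows from the estimate for $u^\nu$, by weak lower semicontinuity on relatively compact subsets of $G$.

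For the other two estimates we return to the setting of section 2. Pseudoconvexity of $\Omega_1$ implies that
\[
H_\rho(X)\ge-C|\rho|\,|X|^2-C|X|\,|X\rho|\quad\text{on }\Omega_1\;,
\]
where $X\rho=\sum_jX_j\rho_j$. (Near $M$, split $X$ into its complex tangential and normal parts at the nearest boundary point. Away from $M$ the inequality is trivial.) Consequently, for a sufficiently large $C_1$ independent of $\delta$, the functions
\[
b_\delta=e^{\rho/\delta}+C_1|z|^2\;,\qquad\psi=-\log(-\rho)+C_1|z|^2
\]
satisfy, on $\Omega_1$,
\begin{equation}\label{weights}
H_{b_\delta}(X)\ge e^{\rho/\delta}\,\frac{|X\rho|^2}{2\delta^2}\;,\qquad H_\psi(X)\ge\frac{|X\rho|^2}{2\rho^2}+|X|^2\;.
\end{equation}
The $b_\delta$ are uniformly bounded, and $\sum'_K|\sum_j\rho_ju_{jK}|^2=|u_{\mathrm{norm}}|^2$. So \eqref{normal} is \eqref{basic} with $G=\Omega$ and $b=b_\delta$.

Estimate \eqref{DF} is a version of the Donnelly--Fefferman estimate (\cite{DF}), and we prove it by the method of Berndtsson and Charpentier (\cite{BC}). By \eqref{weights}, a small positive multiple $\phi$ of $\psi$ satisfies $|X\phi|^2\le H_\phi(X)$. Define a pointwise norm on $(0,n-1)$--forms by
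\[
|f|_*=\sup\{|\langle f,u\rangle|:H_\phi(u)\le1\}\;.
\]
Then $|\dbar\phi\wedge\gamma|_*\le|\gamma|$ for every $(0,n-2)$--form $\gamma$. For the form $f$ in \eqref{DF}, \eqref{weights} gives $|f|_*\lesssim|f'|+|h|$.

Let $G\Subset\Omega$ be pseudoconvex. H\"ormander's estimate, in the form given in \cite{De}, Th\'eor\`eme 4.1, says that a $(0,n-2)$--form $v\in\dom(\dbar)$ that is orthogonal to $\ker(\dbar)$ in $\leb^2(G,e^{-2\phi})$ satisfies
\[
\int_G|v|^2e^{-2\phi}\le\frac12\int_G|\dbar v|_*^2\,e^{-2\phi}\;.
\]
Let $\gamma_G$ be the solution of $\dbar\gamma_G=f$ of least norm in $\leb^2(G,e^{-\phi})$. Then $v=e^\phi\gamma_G$ has the required orthogonality, and $\dbar v=e^\phi(f+\dbar\phi\wedge\gamma_G)$. Thus
\[
\|\gamma_G\|_{\leb^2(G)}\le2^{-1/2}\Big(\big\||f|_*\big\|_{\leb^2(G)}+\|\gamma_G\|_{\leb^2(G)}\Big)\;.
\]
Absorbing the last term gives $\|\gamma_G\|_{\leb^2(G)}\lesssim\|f'\|+\|h\|$, uniformly in $G$. A weak limit of the $\gamma_G$, as $G$ increases to $\Omega$, satisfies \eqref{DF}.

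\begin{thebibliography}{99}

\bibitem{Ay} M.~Ayy\"ur\"u, \emph{Compactness of the $\dbar$-Neumann operator on the intersection domains in $\C^n$}, Ph.D. thesis, Texas A\&M University, 2014.

\bibitem{AS} M.~Ayy\"ur\"u and E.~J.~Straube, Compactness of the $\dbar$-Neumann operator on the intersection of two domains, arXiv:1408.6134.

\bibitem{BC} B.~Berndtsson and Ph.~Charpentier, A Sobolev mapping property of the Bergman kernel, \emph{Math. Z.} 235 (2000), 1--10.

\bibitem{Ca} D.~Catlin, Global regularity of the $\dbar$-Neumann problem, \emph{Proc. Sympos. Pure Math.} 41 (1984), 39--49.

\bibitem{CZ} M.~\c{C}elik and Y.~E.~Zeytuncu, Analysis on the intersection of pseudoconvex domains, arXiv:1601.08072.

\bibitem{De} J.-P.~Demailly, Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982), 457--511.

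\bibitem{DF} H.~Donnelly and C.~Fefferman, $L^2$-cohomology and index theorem for the Bergman metric, \emph{Ann. of Math.} 118 (1983), 593--618.

\bibitem{FS} S.~Fu and E.~J.~Straube, Compactness of the $\dbar$-Neumann problem on convex domains, \emph{J. Funct. Anal.} 159 (1998), 629--641.

\bibitem{Gr} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Ho} L.~H\"ormander, $L^2$ estimates and existence theorems for the $\dbar$ operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{Ko} J.~J.~Kohn, Superlogarithmic estimates on pseudoconvex domains and CR manifolds, \emph{Ann. of Math.} 156 (2002), 213--248.

\bibitem{KN} J.~J.~Kohn and L.~Nirenberg, Non-coercive boundary value problems, \emph{Comm. Pure Appl. Math.} 18 (1965), 443--492.

\bibitem{Mc} J.~D.~McNeal, A sufficient condition for compactness of the $\dbar$-Neumann operator, \emph{J. Funct. Anal.} 195 (2002), 190--205.

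\bibitem{RS} A.~S.~Raich and E.~J.~Straube, Compactness of the complex Green operator, \emph{Math. Res. Lett.} 15 (2008), 761--778.

\bibitem{St} E.~J.~Straube, \emph{Lectures on the $\leb^2$-Sobolev Theory of the $\dbar$-Neumann Problem}, European Mathematical Society, 2010.

\bibitem{WYZ} Q.~Wang, Y.~Yuan, and X.~Zhang, Analytic discs and compactness of the $\dbar$-Neumann operator, arXiv:2609.01561.

\end{thebibliography}

\end{document}
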